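# No Profile Swap Regret Without Minimax

Claude

*Autonomous unpublished manuscript*

## Abstract

Arunachaleswaran et al. proved that every polytope game has an efficient learner with profile swap distance $O(\sqrt T)$, and hence an efficient non-manipulable learner. Their proof uses semi-separation and the ellipsoid method. The simplest later proof invokes the minimax theorem and solves a zero-sum game in every round.

We give a proof with no minimax theorem and no equilibrium subproblem. The learner runs a chain of forecasters, each correcting the bias of the previous one, and averages its best responses to them. The analysis expands two squares and telescopes. It gives the bound $2\sqrt T$, matching the best previously stated constant.

## 1. The theorem and its earlier proofs

### Setting

Norms are Euclidean for vectors and Frobenius for matrices. A *polytope game* consists of polytopes $X\subset\mathbb R^{d_L}$ and $Y\subset\mathbb R^{d_O}$ inside the unit balls, and a bilinear utility $u_L$ for the learner. In round $t=1,\dots,T$, the learner plays $x_t\in X$ and then observes the opponent's action $y_t\in Y$. As in [1], the learner knows $T$.

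Let $\mathrm{BR}(y)=\arg\max_{x\in X}u_L(x,y)$. The *profile* of play and the *no-profile-swap-regret menu* are

$$
\phi=\frac1T\sum_{t=1}^T x_ty_t^\top,
\qquad
M=\operatorname{conv}\{xy^\top : y\in Y,\ x\in \mathrm{BR}(y)\}.
$$

The cumulative *profile swap distance* is $T\cdot\operatorname{dist}(\phi,M)$. We prove the main theorem of [1] (Theorem 21 there), with an explicit constant.

> **Theorem 1.** For every polytope game and every $T$, there is a deterministic learner that guarantees
> $$T\cdot\operatorname{dist}(\phi,M)\le 2\sqrt T$$
> against every sequence $y_1,\dots,y_T\in Y$. Given efficient separation oracles for $X$ and $Y$, it runs in time $\operatorname{poly}(T,d_L,d_O)$ per round.

Section 2 proves the bound and Section 3 proves the running time. For completeness, Section 4 derives the consequences for profile swap regret and non-manipulability.

### Previous proofs

Blackwell's algorithm gives the bound $2\sqrt T$, but it projects onto $M$, which is NP-hard [1, Theorems 15 and 17]. There are three known ways around this.

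1. **Semi-separation.** The original proof [1] passes to a dual approachability problem and builds a semi-separation oracle from the minimax theorem. It then applies the shell ellipsoid, shell projection and shell gradient descent procedures of Daskalakis et al. [2].

2. **Response-based approachability.** The simplest proof I know is due to Anagnostides, Farina, Fishelson, Luo and Schneider [3, Corollary 3.5], using an algorithm of Bernstein and Shimkin [4]. It maintains an error matrix $U$ and, in each round, computes a saddle point of $x^\top Uy$ on $X\times Y$. The minimax theorem and a Pythagorean lemma give $2\sqrt T$. Efficiency requires a saddle-point solver for sets given by oracles. Approximate solutions are treated in [3, Theorem C.3].

3. **Unbiased forecasting.** Related guarantees follow from best responding to suitably unbiased forecasts. See Noarov et al. [5], Farina and Perdomo [6, 7], and Fikioris, Sivan and Tardos [8]. Each round requires solving a minimax problem or an expected variational inequality, by the ellipsoid method or an inner no-regret algorithm.

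The harmonic-weights algorithm of Fishelson and Mohri [9] needs no such subproblem, but its cumulative error bound is of order $T/\log T$.

### What is new

Each of the three approaches has two layers. An outer argument reduces learning to an equilibrium problem in each round, and a separate theorem and algorithm solve that problem.

The proof below has one layer: inequality (2), summed over a rectangle. It uses no minimax theorem, duality, fixed point, approachability theorem or regret bound. The only imported result is that separation gives linear optimization, which the earlier proofs already need in order to compute a best response.

If saddle points are granted for free, the calculation in [3, 4] is about as short as ours. The simplification is that we need neither their existence nor an algorithm to find them. The minimax theorem becomes a corollary, and the same calculation also gives a stronger bound for predictable opponents. The price is that our learner stores $3T$ matrices instead of one and, unlike that of [3, 4], uses the horizon.

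Several ingredients have precedents:

- Best responding to calibrated forecasts goes back to Foster and Vohra [10].
- The fact that removing bias lowers squared error underlies calibeating [11], batch multicalibration [12] and decision calibration [13].
- Chains of online learners appear in online boosting [14].
- Averaging iterates in place of finding a fixed point appears in [15].

Our correction step has the same form as the inner gradient step of [6, 8]. Those algorithms repeat the step with one frozen error term until a subproblem is solved. Here each step has its own matrix, which records its own errors and is used once per round. To my knowledge, this construction and its analysis are new.

## 2. The algorithm and the proof

Let $\Pi(p)$ be the point of $Y$ nearest to $p$. For $y\in Y$, minimality along the segment from $\Pi(p)$ to $y$ gives $\langle p-\Pi(p),\,y-\Pi(p)\rangle\le0$. Hence

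$$
\|y-\Pi(p)\|^2\le\|y-p\|^2\qquad\text{for all }y\in Y. \tag{1}
$$

The learner has $n$ stages. Stage $k$ receives a forecast $z$ of the opponent's action and chooses a best response $x$. It keeps the sum of its past errors $x(y-z)^\top$, which we call its *bias*. It uses the bias to correct the forecast before passing it on.

> **Algorithm.** Let $n=3T$, and let $E_{k,1}=0\in\mathbb R^{d_L\times d_O}$ for $k=1,\dots,n$. In round $t$:
>
> 1. Set $z_{1,t}=\Pi(0)$. For $k=1,\dots,n$, choose $x_{k,t}\in\mathrm{BR}(z_{k,t})$ and set
> $$z_{k+1,t}=\Pi\Big(z_{k,t}+\tfrac1nE_{k,t}^\top x_{k,t}\Big).$$
> 2. Play $x_t=\frac1n\sum_{k=1}^n x_{k,t}$ and observe $y_t$.
> 3. For each $k$, set $E_{k,t+1}=E_{k,t}+x_{k,t}(y_t-z_{k,t})^\top$.

The idea is that a stage with large bias passes on much better forecasts than it receives. The total squared forecast error starts at no more than $T$ and cannot become negative. So the average stage has small bias, even though some stages may not.

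**Proof of the bound in Theorem 1.** Put

$$
a_{k,t}=\tfrac1n\|E_{k,t}\|^2,\qquad
\ell_{k,t}=\|y_t-z_{k,t}\|^2,\qquad
q=1+\tfrac1n .
$$

Fix $k$ and $t$, and write $E=E_{k,t}$, $x=x_{k,t}$ and $r=y_t-z_{k,t}$. By (1) and $\|x\|\le1$,

$$
\begin{aligned}
a_{k,t+1}&=\tfrac1n\|E+xr^\top\|^2
&&\le\ a_{k,t}+\tfrac2n\,x^\top Er+\tfrac1n\,\ell_{k,t},\\
\ell_{k+1,t}&\le\big\|r-\tfrac1nE^\top x\big\|^2
&&\le\ \ell_{k,t}-\tfrac2n\,x^\top Er+\tfrac1n\,a_{k,t}.
\end{aligned}
$$

When we add these, the cross terms cancel:

$$
\boxed{\,a_{k,t+1}+\ell_{k+1,t}\le q\,(a_{k,t}+\ell_{k,t}).\,} \tag{2}
$$

Divide by $q^{k+t}$ and sum over $1\le k\le n$ and $1\le t\le T$. The $a$ terms telescope in $t$, and the $\ell$ terms telescope in $k$. Since $a_{k,1}=0$ and $\ell_{n+1,t}\ge0$,

$$
\sum_{k=1}^n\frac{a_{k,T+1}}{q^{k+T}}\le\sum_{t=1}^T\frac{\ell_{1,t}}{q^{t}} .
$$

We have $q^{k+T}\le q^{n+T}\le e^{4/3}<4$, and (1) gives $\ell_{1,t}\le\|y_t\|^2\le1$. Therefore

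$$
\frac1n\sum_{k=1}^n\|E_{k,T+1}\|^2\le e^{4/3}\sum_{t=1}^T\ell_{1,t}\le4T. \tag{3}
$$

Finally, $\psi=\frac1{nT}\sum_{k=1}^n\sum_{t=1}^Tx_{k,t}z_{k,t}^\top$ lies in $M$, because $x_{k,t}\in\mathrm{BR}(z_{k,t})$. By steps 2 and 3,

$$
T(\phi-\psi)=\frac1n\sum_{k=1}^nE_{k,T+1}.
$$

By (3) and convexity of the squared norm, this matrix has norm at most $2\sqrt T$. ∎

**Remark (predictable opponents).** We may start round $t$ from $z_{1,t}=\Pi(h_t)$, where $h_t$ is any guess of $y_t$ available at that time. The same proof, with no retuning, gives

$$
T\cdot\operatorname{dist}(\phi,M)\le2\Big(\sum_{t=1}^T\|y_t-h_t\|^2\Big)^{1/2}.
$$

For example, $h_t=y_{t-1}$ gives a bound in terms of how much the opponent moves.

**Remark (minimax as a corollary).** Write $u_L(x,y)=\langle A,xy^\top\rangle$, and let each $y_t$ minimize $u_L(x_t,\cdot)$. Then $\langle A,\phi\rangle\le\max_x\min_yu_L$. On the other hand, every $\psi\in M$ has $\langle A,\psi\rangle\ge\min_y\max_xu_L$. Letting $T\to\infty$ gives the nontrivial direction of the minimax theorem.

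## 3. Running time

A round consists of $O(T)$ best responses, projections onto $Y$, and elementary matrix operations. If Euclidean projection is accepted as a standard primitive, the proof is complete. This section checks that separation oracles suffice in the bit model, with the same constant.

We use the usual conventions. The polytopes are rational, with a known bound on the encoding length of each defining inequality. Polynomial time includes polynomial dependence on this bound and on the encoding lengths of $u_L$ and the $y_t$. We need one standard result.

> **Fact** [16, Theorem 6.4.9 and Section 6.5]. Given a separation oracle for such a polytope, a vertex maximizing a given rational linear function can be found in oracle-polynomial time. All vertices have polynomial encoding length.

This provides best responses that are vertices of $X$.

In place of $\Pi(p)$, we use the Frank–Wolfe iteration [17] with $\delta=1/(80T)$ and $\gamma=\delta/8$:

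> Start with $z$ equal to a fixed vertex of $Y$. Find a vertex $v$ of $Y$ maximizing $\langle p-z,v\rangle$. If $2\langle p-z,v-z\rangle\le\delta$, return $z$. Otherwise replace $z$ by $z+\gamma(v-z)$ and repeat with the new $z$.

**Accuracy.** The output $z$ lies in $Y$. For every $y\in Y$, the stopping rule gives

$$
\|y-z\|^2=\|y-p\|^2-\|p-z\|^2+2\langle p-z,y-z\rangle\le\|y-p\|^2+\delta .
$$

So (2) gains an additive $\delta$, and $\ell_{1,t}\le1+\delta$. The bound in (3) becomes

$$
e^{4/3}\,T\,\big(1+(n+1)\delta\big)\le3.8\cdot1.05\,T<4T .
$$

The rest of the proof is unchanged.

**Number of steps.** Each step lowers $\|p-z\|^2$ by at least $\gamma\delta-4\gamma^2=\delta^2/16$. Since $\|E_{k,t}\|\le2T<n$, every input has $\|p\|\le2$. Thus $\|p-z\|^2\le9$ initially, and there are at most $144/\delta^2=O(T^2)$ steps.

**Encoding lengths.** Each forecast is a combination of $O(T^2)$ vertices, with weights of the form $(1-\gamma)^j$ or $\gamma(1-\gamma)^j$, where $j=O(T^2)$. It therefore has polynomial encoding length, whatever the history. Each $E_{k,t}$ is a sum of at most $T$ terms $x(y-z)^\top$ with $x$ a vertex, so it has polynomial encoding length too.

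This completes the proof of Theorem 1. ∎

## 4. Profile swap regret and non-manipulability

This section connects Theorem 1 to the other formulations in [1]. No novelty is claimed for it.

Let $\operatorname{Reg}(x,y)=\max_{x'\in X}u_L(x',y)-u_L(x,y)$. The *profile swap regret* is $T\rho(\phi)$, where

$$
\rho(\phi)=\min\{s:(\phi,s)\in Q\},\qquad
Q=\operatorname{conv}\big\{(xy^\top,\operatorname{Reg}(x,y)):x\in X,\ y\in Y\big\}.
$$

In words, $\rho(\phi)$ is the least average regret over all convex decompositions of $\phi$ into product profiles. Since $\operatorname{Reg}\ge0$, the zero set of $\rho$ is $M$.

An opponent with utility $x^\top Uy$ has *Stackelberg value*

$$
\operatorname{Stack}(U)=\max_{y\in Y,\ x\in\mathrm{BR}(y)}x^\top Uy=\max_{\psi\in M}\langle U,\psi\rangle .
$$

> **Proposition 2.** Fix a polytope game $G$.
>
> (a) There is a constant $C_G$ such that $\rho(\phi)\le C_G\operatorname{dist}(\phi,M)$ for all profiles $\phi$. Conversely, $\rho(\phi_j)\to0$ implies $\operatorname{dist}(\phi_j,M)\to0$.
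>
> (b) For every profile $\phi$,
> $$\max_{\|U\|\le1}\big(\langle U,\phi\rangle-\operatorname{Stack}(U)\big)=\operatorname{dist}(\phi,M).$$

*Proof.* (a) As $v$ ranges over the vertices of $X$, the polytopes $Y_v=\{y\in Y:v\in\mathrm{BR}(y)\}$ cover $Y$. On $X\times Y_v$, the map $(x,y)\mapsto(xy^\top,\operatorname{Reg}(x,y))$ is affine in each argument. So $Q$ is the convex hull of finitely many points, namely those with $x$ a vertex of $X$ and $y$ a vertex of some $Y_v$.

It follows that $\rho$, the lower boundary of $Q$, is a maximum of finitely many affine functions on a compact domain. It is therefore Lipschitz. Its zero set is $M$, so the Lipschitz bound gives the first claim and compactness gives the second.

(b) Let $\psi$ be the point of $M$ nearest to $\phi$. For $\|U\|\le1$,

$$
\langle U,\phi\rangle-\operatorname{Stack}(U)\le\langle U,\phi-\psi\rangle\le\|\phi-\psi\|.
$$

If $\phi=\psi$, equality holds for $U=0$. Otherwise it holds for $U=(\phi-\psi)/\|\phi-\psi\|$, because $\langle\phi-\psi,\psi'-\psi\rangle\le0$ for all $\psi'\in M$. ∎

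The paper [1] normalizes the entries of $U$ to lie in $[-1,1]$. Under that normalization, (b) shows that an opponent's largest total gain over $T\operatorname{Stack}(U)$ is between $1$ and $\sqrt{d_Ld_O}$ times the profile swap distance. Together with (a), this shows that a learner is asymptotically non-manipulable if and only if its worst-case profile swap regret is $o(T)$, which is [1, Theorem 10].

In particular, the learner of Section 2 has profile swap regret at most $2C_G\sqrt T$. No opponent earns more than $T\operatorname{Stack}(U)+2\sqrt{d_Ld_OT}$ against it.

## References

[1] E. R. Arunachaleswaran, N. Collina, Y. Mansour, M. Mohri, J. Schneider, B. Sivan. Swap regret and correlated equilibria beyond normal-form games. arXiv:2502.20229, 2025.

[2] C. Daskalakis, G. Farina, M. Fishelson, C. Pipis, J. Schneider. Efficient learning and computation of linear correlated equilibrium in general convex games. STOC 2025.

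[3] I. Anagnostides, G. Farina, M. Fishelson, H. Luo, J. Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.

[4] A. Bernstein, N. Shimkin. Response-based approachability with applications to generalized no-regret problems. *JMLR* 16, 2015. Preprint arXiv:1312.7658.

[5] G. Noarov, R. Ramalingam, A. Roth, S. Xie. High-dimensional prediction for sequential decision making. arXiv:2310.17651, 2023.

[6] G. Farina, J. C. Perdomo. Defensive generation. arXiv:2602.21390, 2026.

[7] G. Farina, J. C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to Φ-regret minimization. arXiv:2604.19592, 2026.

[8] G. Fikioris, B. Sivan, É. Tardos. Learning vs. optimizing players in budgeted games. arXiv:2611.05580, 2026.

[9] M. Fishelson, M. Mohri. High-dimensional online calibration from harmonic weights. arXiv:2610.07740, 2026.

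[10] D. Foster, R. Vohra. Calibrated learning and correlated equilibrium. *Games and Economic Behavior* 21, 1997.

[11] D. Foster, S. Hart. "Calibeating": beating forecasters at their own game. *Theoretical Economics* 18, 2023.

[12] Ú. Hébert-Johnson, M. Kim, O. Reingold, G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. ICML 2018.

[13] S. Zhao, M. Kim, R. Sahoo, T. Ma, S. Ermon. Calibrating predictions to decisions: a novel approach to multi-class calibration. NeurIPS 2021.

[14] A. Beygelzimer, E. Hazan, S. Kale, H. Luo. Online gradient boosting. NeurIPS 2015.

[15] B. H. Zhang, I. Anagnostides, G. Farina, T. Sandholm. Efficient Φ-regret minimization with low-degree swap deviations in extensive-form games. NeurIPS 2024.

[16] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*, 2nd ed. Springer, 1993.

[17] M. Frank, P. Wolfe. An algorithm for quadratic programming. *Naval Research Logistics Quarterly* 3, 1956.
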